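\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the construction of non-measurable sets from Banach limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper asks whether a non-measurable set can be constructed from a Banach limit, that is, from a normalized linear, monotone and shift-invariant social welfare function on bounded utility streams.
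A free ultrafilter gives such a set by an explicit formula, and so does a social welfare function satisfying Strong Equity on eight utility levels.
We prove that no formula does this for Banach limits.
More strongly, if ZF is consistent, then so is ZFC together with the existence of a Banach limit $L$ such that every set of reals definable from $L$ and ordinals is Lebesgue measurable.
The definitions may also use a randomly drawn real.
The related question whether ZF+DC proves the bare implication between the two existence statements is not settled here.

\begin{flushleft}
\emph{Journal of Economic Literature} Classification Numbers: \texttt{C65,} \texttt{D63,} \texttt{D71.}
\end{flushleft}
\emph{Keywords and Phrases}: \texttt{Banach limit,} \texttt{Definability,} \texttt{Finitely additive measure,} \texttt{Forcing,} \texttt{Non-measurable set,} \texttt{Non-Ramsey set,} \texttt{Strong Equity.}
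\end{abstract}

\newpage
\section{Introduction}

A planner who gives no priority to any generation may judge an infinite utility stream by its long-run average.
Since averages need not converge, a criterion of this kind that covers every stream is usually specified by a \emph{Banach limit}.
Such functionals also supply the long-run term in the sustainable preferences of \citet{chichilnisky1996}.
Their existence is proved with the Hahn--Banach theorem.

\citet{fleurbaey2003} conjectured that anonymous Paretian orders on infinite streams cannot be described explicitly.
Two tests were then used to confirm this.
\citet{zame2007} derived a non-measurable set from such an order, and \citet{lauwers2010a} derived a non-Ramsey collection.
The tests have been applied to many other axioms; see \citet{dubey2023} and \citet{serafin2024}.
Recently, \citet{dubey2026} applied the second test to orders and functions satisfying Strong Equity.
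These arguments follow the pattern set by \citet{sierpinski1938}, who proved that a free ultrafilter on $\N$ is itself a non-measurable set: one writes down a formula that turns the given object into an irregular set.

For Banach limits only the Ramsey test is known to apply.
That result goes back to \citet{mathias1975}; see also \citet{lauwers2010b}.
The measure test leads to an old problem on the strength of the Hahn--Banach theorem, which was studied by \citet{pincus1974}.
\citet{foreman1991} proved that the full theorem produces a non-measurable set, and \citet{pawlikowski1991} that it produces the Banach--Tarski paradox.
Their arguments need much more than one functional on bounded sequences; see \citet{luxemburg2001} for related discussion.
As far as we know, it has remained open whether a single Banach limit suffices.
The problem has two forms.
The \emph{explicit form} asks for a formula, as in Sierpi\'nski's theorem, that turns every Banach limit into a non-measurable set.
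The \emph{bare form} asks only whether the existence of a Banach limit implies that of a non-measurable set in ZF with Dependent Choice (DC).

Two earlier results come closest to a negative answer.
Under the Continuum Hypothesis (CH), Mokobodzki and Christensen constructed Banach limits that are universally measurable as functions; see \citet{meyer1973} and \citet{christensen1974}.
This handles sets obtained by composing the functional with Borel maps.
It says nothing about definitions that quantify over reals, because projections need not preserve universal measurability.
\citet{pincus1977} showed that a nonprincipal finitely additive measure may be definable when no free ultrafilter is.
They work in a random extension, where the reals of the ground model already form a non-measurable set.

Our main contribution is a negative solution of the explicit form.
Every model of ZFC+CH has a generic extension containing a Banach limit $L$ such that all sets of reals definable from $L$ are measurable.
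There is no restriction on the complexity of the definition.
It may use any object of the original model, and also a real drawn at random.
The conclusion holds for every Borel probability measure definable from $L$, and no large cardinal is needed.

A second contribution is a separation among welfare criteria.
The argument of \citet[Proposition 3]{dubey2026} extracts a colouring of the subsets of $\N$ from a function satisfying Strong Equity.
We observe that this colouring also defines a non-measurable set.
Hence there is no explicit way to obtain such a function from a Banach limit, although both objects define non-Ramsey collections.

The central step of the proof, Lemma \ref{L3}, has parts that resemble two devices of \citet{dubey2026}.
In their Theorem 1 a stream is recorded by comparing each utility with a family of thresholds.
In their Theorem 2 a sequence is converted into a stream that is constant on consecutive blocks.
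We compare block averages with rational thresholds, and convert the resulting code into a block-constant stream.
This places a stream from a small model between two streams from independent extensions of that model.
The other ingredients are Mokobodzki's transfinite sequence of convex combinations, the analysis of random reals by \citet{solovay1970}, and amalgamation over mutually generic extensions, which comes from the balanced forcing of \citet{larson2020}.

We do not solve the bare form.
A proof of that implication could use a real parameter that depends on the Banach limit and is not random, and our theorem does not cover such parameters.

Section \ref{sec2} fixes terminology and lists the forcing facts that we use.
Section \ref{sec3} gives the two explicit constructions of irregular sets.
Section \ref{sec4} proves the main theorem.
Section \ref{sec5} describes what remains open.

\section{Preliminaries}\label{sec2}

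\subsection{Notation}

We write $\N=\{1,2,\dots\}$, and $\ell^\infty$ for the space of bounded real streams with the supremum norm.
For $f\in\ell^\infty$, put
\[
A_n(f)=\frac{f(1)+\dots+f(n)}{n}.
\]
Subsets of $\N$ are identified with their indicator streams, and so with points of $2^\N$.
The coin-tossing measure on $2^\N$ is denoted by $\lambda$.
Through binary expansions, $\lambda$-measurability corresponds to Lebesgue measurability.

\subsection{Definitions}

\begin{definition}[Banach limit]\label{D1}
A linear map $L:\ell^\infty\to\R$ is a \emph{Banach limit} if $L(1,1,\dots)=1$, $L(f)\geq0$ whenever $f\geq0$, and $L(f(2),f(3),\dots)=L(f)$ for all $f$.
A linear map $L$ is a \emph{long-run average} if
\[
\liminf_n A_n(f)\leq L(f)\leq\limsup_n A_n(f)\qquad\text{for all } f\in\ell^\infty.
\]
\end{definition}

Every long-run average is a Banach limit.
A Banach limit restricts to a finitely additive probability on the subsets of $\N$ that vanishes on finite sets.
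Conversely, such a probability $\nu$ defines the long-run average $f\mapsto\int A_n(f)\,d\nu(n)$.
The problem is therefore the same for all three kinds of object.

\begin{definition}[Strong Equity]\label{D2}
Let $Y\subseteq\R$.
A function $W:Y^\N\to\R$ satisfies \emph{Strong Equity} if $W(x)>W(y)$ whenever $x$ and $y$ agree outside two coordinates $i,j$ and $y_i<x_i<x_j<y_j$.
\end{definition}

\begin{definition}[Non-Ramsey collection]\label{D3}
A collection $\Omega$ of infinite subsets of $\N$ is \emph{non-Ramsey} if every infinite $S\subseteq\N$ has an infinite subset in $\Omega$ and an infinite subset outside $\Omega$.
\end{definition}

\begin{definition}[Explicit construction]\label{D4}
A set $A\subseteq2^\N$ is \emph{definable from} $u_1,\dots,u_n$ if $A=\{x:\varphi(x,u_1,\dots,u_n)\}$ for a formula $\varphi$ of set theory.
The objects of a given class \emph{explicitly yield} a non-measurable set if there is a formula $\varphi$ for which ZFC proves that $\{x:\varphi(x,u)\}$ is not $\lambda$-measurable for any $u$ in the class.
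The phrase is used in the same way for other kinds of output.
\end{definition}

The proof that the formula works is allowed to use the Axiom of Choice.
This makes a negative result stronger.

\subsection{Generic Extensions and Random Reals}

Let $V$ be a model of ZFC+CH, let $\kappa=\omega_1^V$, and let $\kappa^+=\omega_2^V$.
For a set $I$, let $Q_I$ consist of the finite partial functions from $I\times\N$ into $\kappa$, ordered by reverse inclusion.
For disjoint $I$ and $J$ we have $Q_{I\cup J}\cong Q_I\times Q_J$.
Put $Q=Q_{\kappa^+}$.
We use the following standard facts; see \citet[Chapters 14, 15 and 26]{jech2003} and \citet{solovay1970}.

\begin{enumerate}[label=(F\arabic*)]
\item
Each $Q_I$ is weakly homogeneous.
Hence a statement with parameters in a model $M$ has the same truth value in all $Q_I$-generic extensions of $M$.
If $\kappa$ and $\kappa^+$ are the first two uncountable cardinals of $M$, then $Q$ has the $\kappa^+$-chain condition in $M$.
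In that case every real in a $Q$-generic extension $M[G]$ belongs to $M[G\cap Q_J]$ for some $J\subseteq\kappa^+$ that lies in $M$ and has size $\kappa$ there.

\item
If $|J|=\kappa$ in $V$, then $Q_J$ is forcing equivalent to the collapse $Q_{\{0\}}$.
If $V[g]$ is a generic extension by this collapse and $x\in V[g]$ is a real with $V[x]\neq V[g]$, then $V[g]$ is a $Q_{\{0\}}$-generic extension of $V[x]$.

\item
Let $\mu$ be a Borel probability measure on $2^\N$ coded in $V$.
A point $x$ is \emph{$\mu$-random over $V$} if it avoids every $\mu$-null Borel set coded in $V$.
Then $V[x]$ has the same cardinals as $V$.
Every bounded stream in $V[x]$ has the form $F(x)$, where $F:2^\N\to[-b,b]^\N$ is a Borel map coded in $V$ and $b\in\N$.
For every formula $\psi$ with parameters in $V$, there is a Borel set $B$ coded in $V$ such that, for all $\mu$-random $x$,
\[
V[x]\models\psi(x)\iff x\in B .
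\]
\end{enumerate}

\section{Irregular Sets Defined from Social Welfare Functions}\label{sec3}

The two constructions in this section provide the contrast for the main theorem.

\subsection{Banach limit yields a non-Ramsey collection}

The first result is known.
We include a short proof by the method of alternating intervals, which is also used by \citet{lauwers2010a} and \citet{dubey2026}.

\begin{proposition}[Mathias, Lauwers]\label{P1}
Banach limits explicitly yield a non-Ramsey collection.
\end{proposition}

\begin{proof}
For $S=\{s_1<s_2<\cdots\}$, let $I_k=[s_k,s_{k+1})\cap\N$ and $O(S)=I_1\cup I_3\cup I_5\cup\cdots$.
Given a Banach limit $L$, define
\[
\Omega=\{S:L(O(S))>1/2\}.
\]
The sets $O(S)$ and $O(S\setminus\{s_1\})$ are disjoint.
So one of $S$ and $S\setminus\{s_1\}$ lies outside $\Omega$.

The sets $D_j=\bigcup_{k\geq1}I_{3k+j}$, for $j=1,2,3$, are pairwise disjoint.
Choose $j$ with $L(D_j)\leq1/3$, and put
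\[
T=\{s_1\}\cup\{s_{3k+j},\,s_{3k+j+1}:k\geq1\}.
\]
Then $O(T)=\{n:n\geq s_1\}\setminus D_j$.
Hence $L(O(T))\geq2/3$ and $T\in\Omega$.
\end{proof}

\subsection{Strong Equity yields a non-measurable set}

The colouring in the next proof is that of \citet[Proposition 3]{dubey2026}.
Only the last paragraph is added.

\begin{proposition}\label{P2}
Functions $W:\{1,\dots,8\}^\N\to\R$ satisfying Strong Equity explicitly yield a non-measurable set.
\end{proposition}

\begin{proof}
For $S\subseteq\N$, define streams $x_S$ and $y_S$ as follows.
The first two utilities are $(3,6)$ in $x_S$ and $(4,5)$ in $y_S$.
In both streams, generations $2m+1$ and $2m+2$ receive $(2,7)$ if $m\in S$, and $(1,8)$ otherwise.
Strong Equity gives $W(x_S)<W(y_S)$.

Let $m\notin S$, and start from $y_S$.
Replace $(4,1)$ by $(3,2)$ at coordinates $1$ and $2m+1$.
Then replace $(5,8)$ by $(6,7)$ at coordinates $2$ and $2m+2$.
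Each step raises $W$, so $W(y_S)<W(x_{S\cup\{m\}})$.

Fix a standard enumeration of $\Q$.
Let $\gamma(S)$ be the least index of a rational in the interval $(W(x_S),W(y_S))$.
The intervals for $S$ and $S\cup\{m\}$ are disjoint.
Therefore $\gamma$ takes different values at any two sets that differ in exactly one element.

Suppose that every set $C_k=\gamma^{-1}(k)$ is measurable.
One of them has positive measure, and so it fills more than half of some cylinder.
Switching a coordinate that the cylinder leaves free preserves both the cylinder and $\lambda$.
Thus this $C_k$ meets its image under the switch, a contradiction.
The required set is $C_k$ for the least $k$ such that $C_k$ is not measurable.
\end{proof}

\section{Banach Limits: Definability and Measurability}\label{sec4}

\subsection{A Banach limit that defines only measurable sets}

\begin{theorem}\label{T1}
Let $V$ be a model of ZFC+CH.
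There is a generic extension $V^*$ of $V$ containing a long-run average $L$ such that the following hold in $V^*$, for every Borel probability measure $\mu$ on $2^\N$ coded in $V$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every subset of $2^\N$ definable from $L$ and elements of $V$ is $\mu$-measurable.
\item There is a set $Z$ with $\mu(Z)=1$ such that, for each $y\in Z$, every subset of $2^\N$ definable from $L$, $y$ and elements of $V$ is $\mu$-measurable.
\item Every real definable from $L$ and elements of $V$ belongs to $V$. In particular, every Borel probability measure on $2^\N$ that is so definable is coded in $V$.
\end{enumerate}
\end{theorem}

The proof takes five lemmas.
The first two construct a sublinear functional $p$ that is linear on each random extension of $V$.
The third shows that $p$ is additive across independent extensions of such a model.
The last two choose $L$ generically below $p$, and show that no statement about $L$ and a random real depends on this choice.

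\subsection{Averaging schemes}

A \emph{weight} is a finitely supported probability vector $w$ on $\N$.
We write $\ip{w}{f}=\sum_n w(n)f(n)$.
A \emph{scheme} is a sequence $e=(e_k)_{k\in\N}$ of weights such that $\max\supp e_k<\min\supp e_{k+1}$ for all $k$.
It defines the sublinear functional
\[
p_e(f)=\limsup_k\ip{e_k}{f}.
\]
A scheme $d$ \emph{refines} $e$ if all but finitely many terms of $d$ are convex combinations of terms of $e$.
This relation is absolute between the models that we consider.

\begin{lemma}\label{L1}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Refinement is transitive. If $d$ refines $e$, then $p_d\leq p_e$.
\item If $e^{n+1}$ refines $e^n$ for every $n\in\N$, then some scheme refines all the $e^n$.
\item Let $\mu$ be a Borel probability measure on $2^\N$, and let $F:2^\N\to[-b,b]^\N$ be Borel. Every scheme $e$ has a refinement $d$ such that $\lim_k\ip{d_k}{F(x)}$ exists for $\mu$-almost every $x$.
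\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $e_j$ has a positive coefficient in $d_k$, then $\supp e_j\subseteq\supp d_k$.
So the least index used in $d_k$ tends to infinity with $k$.
Both assertions follow.

(ii) By (i), all but finitely many terms of $e^k$ are convex combinations of terms of $e^n$, for each $n\leq k$.
Choose such a term $d_k$ with support to the right of $\supp d_{k-1}$.
Then $d$ refines every $e^n$.

(iii) The functions $u_k(x)=\ip{e_k}{F(x)}$ are bounded in $L^2(\mu)$.
Let $D_n$ be the convex hull of $\{u_k:k\geq n\}$, and let $\delta_n=\inf\{\|v\|_2:v\in D_n\}$.
The numbers $\delta_n$ increase to a finite limit $\delta$.
Choose $n_1<n_2<\cdots$ and $v_j\in D_{n_j}$ so that $v_j$ uses only indices below $n_{j+1}$ and $\|v_j\|_2\leq\delta+1/j$.
For $i\leq j$ we have $(v_i+v_j)/2\in D_{n_i}$.
The parallelogram law gives
\[
\|v_i-v_j\|_2^2\leq4(\delta+1/i)^2-4\delta_{n_i}^2,
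\]
and the right side tends to zero.
Hence $(v_j)$ converges in $L^2(\mu)$, and a subsequence converges almost everywhere.
The corresponding convex combinations of the $e_k$ form the scheme $d$.
\end{proof}

We now work in $V$.
By CH, the pairs $(\mu,F)$ in Lemma \ref{L1}(iii) can be listed as $(\mu_\alpha,F_\alpha)$ for $\alpha<\kappa$.
Let $e^0_k$ be the uniform weight on the integers in $(k!,(k+1)!]$.
Using Lemma \ref{L1}(iii) at successor stages and Lemma \ref{L1}(ii) at limit stages, choose schemes $\mathbf e=(e^\alpha)_{\alpha<\kappa}$ such that each refines all earlier ones and
\begin{equation}\label{E1}
\lim_k\ip{e^{\alpha+1}_k}{F_\alpha(x)}\quad\text{exists for $\mu_\alpha$-almost every }x.
\end{equation}
The sequence $\mathbf e$ is fixed from now on.
In any extension of $V$, define
\[
p(f)=\inf_{\alpha<\kappa}p_{e^\alpha}(f)\qquad(f\in\ell^\infty).
\]
The value $p(f)$ is the same in all models containing $\mathbf e$ and $f$.
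Call a model $M\supseteq V$ \emph{exact} if $p(-f)=-p(f)$ for every $f\in\ell^\infty\cap M$.

\begin{lemma}\label{L2}
In every extension of $V$, the functional $p$ is real-valued and sublinear, and $p(f)\leq\limsup_nA_n(f)$.
The model $V$ is exact.
So is $V[x]$, whenever $\mu$ is coded in $V$ and $x$ is $\mu$-random over $V$.
\end{lemma}

\begin{proof}
The functionals $p_{e^\alpha}$ are sublinear, decrease with $\alpha$, and satisfy $p_{e^\alpha}(f)\geq-\|f\|$.
Their infimum is therefore real-valued and sublinear.
The estimate
\[
\bigl|\ip{e^0_k}{f}-A_{(k+1)!}(f)\bigr|\leq\frac{2\|f\|}{k+1}
\]
gives the upper bound.

Let $f\in\ell^\infty\cap V[x]$.
By (F3), $f=F_\alpha(x)$ for some $\alpha$ with $\mu_\alpha=\mu$.
The exceptional set in \eqref{E1} is a null Borel set coded in $V$, so $x$ avoids it.
Thus $\ip{e^{\alpha+1}_k}{f}$ converges to some number $t$.
It follows that $p(f)\leq t$ and $p(-f)\leq-t$.
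Sublinearity gives $p(f)+p(-f)\geq0$, so both inequalities are equalities.
For $f\in V$, use the same argument with a constant map $F_\alpha$.
\end{proof}

\subsection{Threshold codes in independent extensions}

In a generic extension of an exact model, $p$ need not be linear.
The next lemma shows that it is still additive on any two streams that come from independent extensions.

\begin{lemma}\label{L3}
Let $M\supseteq V$ be an exact model of ZFC.
Let $G_0\times G_1$ be generic over $M$ for a product $R_0\times R_1\in M$.
If $f_0\in\ell^\infty\cap M[G_0]$ and $f_1\in\ell^\infty\cap M[G_1]$, then
\[
p(f_0+f_1)=p(f_0)+p(f_1).
\]
\end{lemma}

\begin{proof}
Let $c>p(f_0+f_1)$ be rational.
By sublinearity it suffices to prove that $p(f_0)+p(f_1)\leq c$.
Choose $\alpha<\kappa$ such that the scheme $e=e^\alpha$ satisfies $p_e(f_0+f_1)<c$.
Put
\[
u_k=\ip{e_k}{f_0},\qquad v_k=c-\ip{e_k}{f_1}.
\]
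Then $u\in M[G_0]$, $v\in M[G_1]$, and $u_k\leq v_k$ for all $k$ from some $k_0$ on.
Take an $R_0$-name $\dot u$ and an $R_1$-name $\dot v$ for these sequences.
Choose $b\in\N$ and $(r_0,r_1)\in G_0\times G_1$ so that $r_0$ forces $|\dot u_k|\leq b$ for all $k$, and $(r_0,r_1)$ forces $\dot u_k\leq\dot v_k$ for all $k\geq k_0$.

\medskip
\noindent\textbf{The threshold code.}
In $M$, record the rational thresholds that each block average can exceed:
\[
T=\{(q,k)\in\Q\times\N:\text{some }r\leq r_0\text{ forces }q<\dot u_k\}.
\]
Let $w_k=\sup\{q:(q,k)\in T\}$.
Then $w\in M$ and $|w_k|\leq b$.
We claim that
\begin{equation}\label{E2}
u_k\leq w_k\leq v_k\qquad(k\geq k_0).
\end{equation}
If $q<u_k$ is rational, some $r\leq r_0$ in $G_0$ forces $q<\dot u_k$.
This proves the first inequality.
If the second fails, there is $(q,k)\in T$ with $v_k<q$.
Choose $r\leq r_0$ forcing $q<\dot u_k$, and $r'\leq r_1$ in $G_1$ forcing $\dot v_k<q$.
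Then $(r,r')$ extends $(r_0,r_1)$ and forces $\dot v_k<\dot u_k$, a contradiction.

\medskip
\noindent\textbf{The block stream.}
The supports of the $e_k$ are disjoint, so we may define
\[
h(n)=
\begin{cases}
w_k,& n\in\supp e_k,\\
0,& n\notin\bigcup_k\supp e_k.
\end{cases}
\]
This stream belongs to $\ell^\infty\cap M$, and $\ip{e_k}{h}=w_k$.
By \eqref{E2},
\[
p(f_0-h)\leq p_e(f_0-h)\leq0,\qquad p(f_1+h)\leq p_e(f_1+h)\leq c.
\]
Sublinearity now gives $p(f_0)\leq p(h)$ and $p(f_1)\leq c+p(-h)$.
Since $M$ is exact, $p(h)+p(-h)=0$.
Adding the two inequalities completes the proof.
\end{proof}

\subsection{Construction of the Banach limit}

In any extension of $V$, let $P$ be the set of countable partial functions $s$ from $\ell^\infty$ to $\R$ such that
\begin{equation}\label{E3}
\sum_{i=1}^n c_i\,s(f_i)\leq p\Bigl(\sum_{i=1}^n c_if_i\Bigr)
\end{equation}
for all $n$, all $f_1,\dots,f_n$ in the domain of $s$, and all rationals $c_1,\dots,c_n$.
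Order $P$ by reverse inclusion.
The partial order is defined from $\mathbf e$ alone, and condition \eqref{E3} is absolute.

\begin{lemma}\label{L4}
Forcing with $P$ adds no reals.
The union of a $P$-generic filter is a long-run average.
\end{lemma}

\begin{proof}
The union of a decreasing sequence of conditions is a condition.
Hence no reals are added.

Let $s\in P$ and $f\in\ell^\infty$.
We extend $s$ to $f$ by the usual Hahn--Banach step.
By \eqref{E3}, $s$ extends to a $\Q$-linear functional $\bar s\leq p$ on the rational span $E$ of its domain.
For $g,g'\in E$, sublinearity gives
\[
\bar s(g')-p(g'-f)\leq p(g+f)-\bar s(g).
\]
Choose $t$ between the supremum of the left side and the infimum of the right side.
Then $\bar s(g)+t\leq p(g+f)$ and $\bar s(g)-t\leq p(g-f)$ for all $g\in E$.
Scaling by positive rationals shows that $\bar s(g)+ct\leq p(g+cf)$ for all $c\in\Q$.
So $s\cup\{(f,t)\}$ is a condition.

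It follows that the union $L$ of a generic filter is defined on all of $\ell^\infty$.
By \eqref{E3}, it is $\Q$-linear and $L\leq p$.
Apply Lemma \ref{L2} to $f$ and to $-f$ to obtain the inequalities in Definition \ref{D1}.
In particular $|L(f)|\leq\|f\|$, so $L$ is $\R$-linear.
\end{proof}

Let $G$ be $Q$-generic over $V$, and let $H$ be generic over $V[G]$ for $P$ as computed in $V[G]$.
Put
\[
V^*=V[G][H],\qquad L=\bigcup H.
\]
The models $V[G]$ and $V^*$ have the same reals, and $\kappa$ is countable in both.

\begin{lemma}\label{L5}
For every formula $\varphi$ there is a formula $\psi$ with the following property.
Suppose that $M=V$, or that $M=V[x]$, where $x\in V^*$ is $\mu$-random over $V$ for some $\mu$ coded in $V$.
Then, for every $a\in M$,
\[
V^*\models\varphi(a,L)\iff M\models\psi(a,\mathbf e).
\]
\end{lemma}

\begin{proof}
We proceed in three steps.

\medskip
\noindent\textbf{$V[G]$ is a $Q$-generic extension of $M$.}
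Only the case $M=V[x]$ needs proof.
By (F1), choose $J\subseteq\kappa^+$ in $V$, of size $\kappa$, with $x\in V[G\cap Q_J]$.
The ordinal $\kappa$ is countable in this model and uncountable in $V[x]$.
By (F2), $V[G\cap Q_J]$ is a $Q_{\{0\}}$-generic extension of $V[x]$.
Hence $V[G]$ is generic over $V[x]$ for $Q_{\{0\}}\times Q_{\kappa^+\setminus J}$, which is isomorphic to $Q$.

\medskip
\noindent\textbf{No two conditions disagree about $\varphi$.}
Let $\dot L$ be the canonical name for the union of the $P$-generic filter.
Let $\theta_0(s,a)$ be the statement that $s\in P$ and $s$ forces $\varphi(\check a,\dot L)$.
Let $\theta_1(s,a)$ be the same statement for $\neg\varphi$.
Their only other parameter is $\mathbf e$.

Suppose that $V[G]$ satisfies both $\exists s\,\theta_0(s,a)$ and $\exists s\,\theta_1(s,a)$.
By the first step and (F1), so does every $Q$-generic extension of $M$.
Let $G_0\times G_1$ be $Q\times Q$-generic over $M$.
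For $i=0,1$, choose $s_i\in M[G_i]$ such that $M[G_i]\models\theta_i(s_i,a)$.

We check that these statements remain true in $M[G_0\times G_1]$.
An enumeration of $s_0$ is coded by a real.
By (F1), $s_0$ belongs to $M'=M[G_0\cap Q_J]$ for some $J\in M$ of size $\kappa$ in $M$.
The model $M[G_0]$ is generic over $M'$ for $Q_{\kappa^+\setminus J}$, and $M[G_0\times G_1]$ is generic over $M'$ for $Q_{\kappa^+\setminus J}\times Q$.
Both partial orders are isomorphic to $Q$.
By homogeneity, $\theta_0(s_0,a)$ holds in $M[G_0\times G_1]$.
The same argument applies to $\theta_1(s_1,a)$.

Now take rational combinations
\[
g_0=\sum_i c_if_i,\qquad g_1=\sum_j c'_jf'_j,
\]
with the $f_i$ in the domain of $s_0$ and the $f'_j$ in the domain of $s_1$.
Then $g_0\in M[G_0]$ and $g_1\in M[G_1]$.
The model $M$ is exact by Lemma \ref{L2}.
Hence \eqref{E3} and Lemma \ref{L3} give
\[
\sum_i c_is_0(f_i)+\sum_j c'_js_1(f'_j)\leq p(g_0)+p(g_1)=p(g_0+g_1).
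\]
For $f$ in both domains, take $g_0=\pm f$ and $g_1=\mp f$ to see that $s_0(f)=s_1(f)$.
Thus $s_0\cup s_1$ is a countable function satisfying \eqref{E3}.
In $M[G_0\times G_1]$ it is a condition that forces both $\varphi(\check a,\dot L)$ and its negation, which is impossible.

\medskip
\noindent\textbf{The formula $\psi$.}
Some condition in $H$ decides $\varphi(\check a,\dot L)$.
By the second step,
\[
V^*\models\varphi(a,L)\iff V[G]\models\exists s\,\theta_0(s,a).
\]
By the first step and (F1), the right side holds exactly when $M$ satisfies the statement that $Q$ forces $\exists s\,\theta_0(s,\check a)$.
This statement is $\psi(a,\mathbf e)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
By Lemma \ref{L4}, $L$ is a long-run average in $V^*$.
The model $V$ has only $\kappa$ Borel codes, and $\kappa$ is countable in $V^*$.
So, for every $\mu$ coded in $V$, the set $Z_\mu$ of $\mu$-random points over $V$ has measure one in $V^*$.

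(a) Let $A=\{x:V^*\models\varphi(x,a,L)\}$, where $a\in V$.
Apply Lemma \ref{L5} with $M=V[x]$ and the parameter $(x,a)$.
It gives a formula $\psi$, independent of $x$, such that
\[
x\in A\iff V[x]\models\psi(x,a,\mathbf e)\qquad(x\in Z_\mu).
\]
By (F3), there is a Borel set $B$ coded in $V$ with $A\cap Z_\mu=B\cap Z_\mu$.
Hence $A$ is $\mu$-measurable.

(b) Take $Z=Z_\mu$ and fix $y\in Z$.
If $N\subseteq2^\N\times2^\N$ is a $(\mu\times\mu)$-null Borel set coded in $V$, then $\{y':\mu(N_{y'})>0\}$ is a $\mu$-null Borel set coded in $V$.
So the section $N_y$ is null.
There are only countably many such $N$ in $V^*$.
Therefore $(y,x)$ is $(\mu\times\mu)$-random over $V$ for $\mu$-almost every $x$.

Given $\varphi$ and $a\in V$, identify $2^\N\times2^\N$ with $2^\N$ and apply the proof of (a) to $\mu\times\mu$.
It gives a Borel set $B$ that agrees with $\{(y',x):\varphi(x,y',a,L)\}$ on all random pairs.
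Thus $\{x:\varphi(x,y,a,L)\}$ differs from the Borel set $B_y$ by a null set.

(c) Let $z\subseteq\N$ be definable from $L$ and $a\in V$.
Lemma \ref{L5}, with $M=V$, gives a formula $\psi$ such that $z=\{n:V\models\psi(n,a,\mathbf e)\}$.
So $z\in V$.
A Borel probability measure is coded by its values on cylinders, which gives the last assertion.
\end{proof}

\subsection{Consequences for explicit construction}

\begin{corollary}\label{C1}
Assume that ZF is consistent.
Then ZFC is consistent with the existence of a Banach limit $L$ such that every set of reals definable from $L$ and ordinals is Lebesgue measurable.
In particular, Banach limits do not explicitly yield a non-measurable set.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T1}(a) over G\"odel's constructible universe, with $\mu=\lambda$.
All ordinals belong to the ground model.
A set of reals is handled one unit interval at a time, by binary expansions.
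A formula as in Definition \ref{D4} would define a non-measurable set from $L$ in this model.
\end{proof}

\begin{corollary}\label{C2}
Assume that ZF is consistent.
Then Banach limits do not explicitly yield a function $W:\{1,\dots,8\}^\N\to\R$ satisfying Strong Equity.
\end{corollary}

\begin{proof}
Such a construction, followed by that of Proposition \ref{P2}, would contradict Corollary \ref{C1}.
\end{proof}

\begin{remark}\label{R1}
\begin{itemize}
\item
CH can be forced over any model of ZFC without adding reals.
So it does not restrict the stock of auxiliary objects that can be fixed before $L$ is chosen.
\item
Any object definable from $L$ and elements of $V$ inherits the conclusion of Theorem \ref{T1}.
One example is Chichilnisky's criterion $f\mapsto\sum_n2^{-n}f(n)+L(f)$, which satisfies Strong Pareto.
Another is the invariant mean on a countable amenable group in $V$, obtained by applying $L$ to averages along a F{\o}lner sequence in $V$.
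\item
Corollary \ref{C1} needs no inaccessible cardinal because it does not allow arbitrary real parameters.
For ordinal-definable sets without a Banach limit as a parameter, the corresponding fact is due to \citet{krivine1969}.
\end{itemize}
\end{remark}

\section{Conclusions}\label{sec5}

The two tests for non-constructiveness give the same verdict on functions satisfying Strong Equity with eight utility levels.
They give different verdicts on Banach limits.
One formula turns every Banach limit into a non-Ramsey collection, while no formula turns every Banach limit into a non-measurable set.
Sierpi\'nski's construction for two-valued measures therefore has no counterpart for real-valued finitely additive measures, however complicated a definition one permits.

The bare form of the problem remains open: we do not know whether ZF+DC is consistent with a Banach limit and the measurability of all sets of reals.
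The point at which our method stops can be identified.
In $V[G]$ the sequence $\mathbf e$ is countable, so Lemma \ref{L1}(ii) gives a scheme $d$ that refines every $e^\alpha$.
Let $f$ equal $(-1)^k$ on $\supp d_k$ and zero elsewhere.
Since $p\geq p_d$, we have $p(f)=p(-f)=1$.
No model containing $d$ is exact, and Lemma \ref{L3} cannot be applied over it.

Theorem \ref{T1} does restrict any proof of the bare implication.
The non-measurable set cannot always be definable from the Banach limit, objects fixed beforehand, and a random real.
Such a proof would have to make a further choice that depends on the Banach limit itself.

\end{document}
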